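\documentclass[]{iopart}

\newcommand{\dd}{{\textrm d}}
\newcommand{\Ts}{T_{\rm slope}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}[1]{\label{#1}\end{equation}}

\begin{document}

\title[]{Slope Bounds and a Corrected Counting Rule for Hadrons from Distributed Mass Quark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat the recombination of cut power-law distributed quarks with exact four-momentum conservation. The coalescence rule for the sliding slope turns out to be a sharp bound at every energy. For additive quark masses it also bounds the steepness, with arbitrary flow, and we find the necessary and sufficient condition on the mass distribution for it to be reached at high $p_T$. Otherwise a different counting rule holds, which we obtain from the quasiparticle equation of state. It allows any meson to baryon ratio of $q-1$ between $1$ and $3/2$.
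\end{abstract}

\section{Recombination and the quark scaling of powers}

Power-law tails survive recombination, and this suggests using them to count valence quarks. Let the quark energies be distributed as
\be
 f(E)=\left(1+\frac{E}{\Lambda}\right)^{-c},\qquad c=\frac{1}{q-1}>0,\qquad \Lambda=cT .
\ee{f}
If $n$ quarks share the energy of a hadron equally, its spectrum is $F(E)=f^n(E/n)$ \cite{BM,BP}. The sliding slope $\Ts=-(\dd\ln F/\dd E)^{-1}$ is then the straight line $T+(q-1)E/n$. The {\em coalescence rule} states that its steepness is
\be
 q_H-1=\frac{q-1}{n},\qquad\mbox{so that}\qquad \frac{q_M-1}{q_B-1}=\frac32
\ee{rule}
for mesons ($M$) and baryons ($B$). Bir\'o, \"Urm\"ossy and Barnaf\"oldi \cite{BUB} calculated pion and kaon spectra from quarks of distributed mass and matched them to perturbative QCD (pQCD). They concluded that the rule should be expected only at high $p_T$. It has been used since in the equal sharing form \cite{BU,UB,Fits}. We know of no bound on its error and of no criterion for its validity.

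One reason to ask for these comes from the data. A Cooper--Frye analysis of RHIC spectra gave nearly the same $q$ for all hadrons \cite{UB}. Fits to $pp$ spectra, extrapolated in \cite{Fits} to 13 TeV, give $q=1.143$, $1.163$ and $1.128$ for charged pions, kaons and protons, hence ratios of $1.1$ to $1.3$. Recent blast wave fits favour a mass dependent $q$ \cite{TX}, and the sliding slope itself is being extracted from LHC data \cite{Local}.

A second reason is theoretical. For exponential spectra the sharing of energy is irrelevant \cite{Fries}, but a power law favours unequal sharing: a fast quark gains by picking up slow partners. Such soft--hard recombination is familiar as a separate component of the yield \cite{GKL,HY}. The underlying mechanism is also known, as end point dominance in exclusive reactions \cite{DJR} and as the dominance of one term in heavy tailed sums \cite{Feller}. Here we determine its effect on the slope and on the power.

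We show that $T+(q-1)E/n$ is a lower bound on $\Ts$ for every Lorentz invariant recombination probability, eq.~(\ref{slopebound}). For additive masses $(q-1)/n$ is a lower bound on the steepness in any flow field, eq.~(\ref{steep}). This bound is reached at high $p_T$ if and only if the mass distribution satisfies eq.~(\ref{crit}). The general counting rule is eq.~(\ref{count}), and it replaces the ratio $3/2$ by eq.~(\ref{harm}).

Let quarks with masses $m_i\ge0$ and four-momenta $k_i$ form a hadron with $K=\sum k_i$ and $K^2=M^2>0$. In a cell with four-velocity $u$ the hadron has energy $E=u\cdot K$ and momentum $P=\sqrt{E^2-M^2}$. Its spectrum is
\be
 F(E)=\int\dd\mu\,\prod_{i=1}^n f(E_i),\qquad E_i=u\cdot k_i=x_iE+\eta_iP .
\ee{F}
Here $Mx_i$ is the energy of quark $i$ in the hadron rest frame, and $M\eta_i$ is its momentum component in that frame along the hadron's direction of motion. Thus
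\be
 \sum x_i=1,\qquad \sum\eta_i=0,\qquad |\eta_i|\le x_i .
\ee{kin}
The {\em kernel} $\mu$ contains the mass distributions and the spin summed recombination probability. It is any finite positive measure on rest frame configurations that is rotation invariant and independent of $E$. Brackets $\langle\cdot\rangle$ denote averages with the normalized integrand of the spectrum under discussion.

Our main example is the {\em additive mass} kernel
\be
 \dd\mu=\delta\Big(M-\sum m_i\Big)\prod_i\rho_i(m_i)\,\dd m_i,\qquad x_i=\frac{m_i}{M},\qquad\eta_i=0 .
\ee{add}
This is the mass integral of Zim\'anyi, L\'evai and Bir\'o \cite{ZLB}, on which \cite{BUB} builds. In \cite{ZLB} each quark is given the momentum $P/n$, which conserves energy only approximately and imposes (\ref{rule}) at high $p_T$ from the start. Exact conservation together with $\sum m_i=M$ forces $k_i=(m_i/M)K$, the equal velocity kinematics used for fixed masses in \cite{EVC}. Our second example is the {\em phase space} kernel
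\be
 \dd\mu=\delta^4\Big(K-\sum k_i\Big)\prod_i\rho(m_i)\,\dd m_i\,\frac{\dd^3k_i}{2k_i^0},
\ee{ps}
which has the kinematics of resonance recombination \cite{RR} at zero width.

We shall need to differentiate asymptotic relations, and we justify this first. Put $E=M\cosh y$. Every $y$-derivative of $E_i$ is at most $E_i$ in modulus, so $|\dd^kF/\dd y^k|\le C_kF$. Hence for $E\ge2M$ all derivatives of $\ln F$ with respect to $t=\ln E$ are bounded. Now let $\psi(t)$ have bounded second and third derivatives. Then
\be
 \psi(t+h)-\psi(t)\to\lambda h\ \ \mbox{for all }h\quad\Longrightarrow\quad\psi'\to\lambda,\ \ \psi''\to0
\ee{smooth}
as $t\to\infty$. Indeed, in $|\psi(t+h)-\psi(t)-h\psi'(t)|\le Ch^2$ we let $t\to\infty$ and then $h\to0$, and we repeat the argument for $\psi'$. The local power $\nu$ and the steepness are related by
\be
 \nu=-\frac{\dd\ln F}{\dd\ln E}=\frac{E}{\Ts},\qquad \frac{\dd\Ts}{\dd E}=\frac1\nu-\frac1{\nu^2}\frac{\dd\nu}{\dd\ln E}.
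\ee{nu}
By (\ref{smooth}), two spectra whose ratio tends to a positive constant have the same $\nu$ and $\dd\nu/\dd\ln E$ up to $o(1)$. Moreover $\nu\to N_H>0$ is equivalent to $\dd\Ts/\dd E\to1/N_H$, the converse direction being l'H\^opital's rule. When these limits exist we define $q_H-1=1/N_H$.

\section{Light quasiparticles and the equation of state}

In the additive kernel a quark of mass $m$ has energy $mE/M$. Its total weight as a partner of a fast quark is therefore
\be
 g(\theta)=\int_0^\infty\!\dd m\,\rho(m)\left(1+\frac m\theta\right)^{-c},\qquad\theta=\frac{\Lambda M}{E},
\ee{g}
with $\rho$ normalized to one. High energy means $\theta\to0$. We need the exponent
\be
 \alpha(\theta)=\frac{\dd\ln g}{\dd\ln\theta}=c\left(1-\frac{g_+(\theta)}{g(\theta)}\right),\qquad0<\alpha<c,
\ee{alpha}
where $g_+$ is (\ref{g}) with the power $c+1$ in place of $c$.

Let $W(m)=\int_0^m\rho$. We claim that $\alpha\to c$ if and only if
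\be
 W(\theta)=o\left(\theta^c\int_\theta^\infty\frac{\rho(m)}{m^c}\,\dd m\right),\qquad\theta\to0 .
\ee{crit}
Splitting (\ref{g}) at $m=\theta$ shows that $g$ lies between $2^{-c}$ and $1$ times $W(\theta)+\theta^c\int_\theta^\infty\rho\,m^{-c}\dd m$. So (\ref{crit}) means $W/g\to0$. This is necessary for $\alpha\to c$, because $g_+\ge2^{-c-1}W$. For sufficiency take $L>1$, split $g_+$ at $m=L\theta$ and use $g(L\theta)\le L^cg(\theta)$:
\be
 \frac{g_+(\theta)}{g(\theta)}\le L^c\,\frac{W(L\theta)}{g(L\theta)}+\frac1{1+L}.
\ee{suff}
Letting $\theta\to0$ and then $L\to\infty$ proves the claim. Conditions of this type are classical in the theory of regular variation \cite{Feller}.

A mass gap is sufficient for (\ref{crit}), but it is not necessary. It is enough that $W(m)=O(m^c)$: either $\int\rho\,m^{-c}\dd m$ diverges, or it converges and then $W=o(\theta^c)$. Both distributions used in \cite{BUB} satisfy the criterion.

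The function $g$ can be calculated from the equation of state (eos) without reconstructing $\rho$. For a Boltzmann gas at temperature $\tau$, with a temperature independent $\rho$, the ratio of the pressure to its massless value is \cite{BLVZ,BLV}
\be
 \sigma(\tau)=\int_0^\infty\!\dd m\,\rho(m)\,\Phi(m/\tau),\qquad\Phi(z)=\frac{z^2}{2}K_2(z).
\ee{sigma}
It increases with $\tau$, it is at most one, and $\dd\ln\sigma/\dd\ln\tau=(e-3p)/p$. We use the identity
\be
 \rme^{-z}=\frac4\pi\int_0^1\!\dd r\,\sqrt{1-r^2}\;\Phi(z/r),
\ee{ident}
which underlies the gapped distribution of \cite{BLVZ}. To verify it, note that $\Phi$ has the Mellin transform $2^{s-1}\Gamma(s/2)\Gamma(s/2+2)$. The $s$-th moment of $r$ is $\Gamma(s/2+1/2)/[\sqrt\pi\,\Gamma(s/2+2)]$, and the product of the two is $\Gamma(s)$. Writing the power in (\ref{g}) as a Gamma average of exponentials \cite{WW}, we obtain
\be
 g(\theta)=\frac{4}{\pi\Gamma(c)}\int_0^\infty\!\dd s\,s^{c-1}\rme^{-s}\int_0^1\!\dd r\,\sqrt{1-r^2}\;\sigma(r\theta/s).
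\ee{geos}
Thus $g(\theta)$ is the mean of $\sigma(R\theta)$ over the random factor $R=r/s$. For $a\ge0$ the mean of $R^a$ is finite exactly when $a<c$.

Suppose that the interaction measure per pressure has a limit, possibly infinite. Then $\alpha$ has a limit too:
\be
 a=\lim_{\tau\to0}\frac{e-3p}{p}\quad\Longrightarrow\quad\lim_{\theta\to0}\alpha(\theta)=\min(a,c).
\ee{alim}
By hypothesis $\sigma(R\theta)/\sigma(\theta)\to R^a$. If $a<c$, choose $a<a'<c$ and $\tau_1$ such that $(e-3p)/p\le a'$ below $\tau_1$. For $\theta<\tau_1$ the ratio $\sigma(R\theta)/\sigma(\theta)$ is at most $\max(1,R^{a'})/\sigma(\tau_1)$. By dominated convergence $g/\sigma$ tends to a positive constant, and (\ref{smooth}) applied to $\ln g$ gives $\alpha\to a$. If $a\ge c$, Fatou's lemma gives $g/\sigma\to\infty$. Since $W(\theta)\le\sigma(\theta)/\Phi(1)$, we have $W/g\to0$ and so $\alpha\to c$.

If $W(m)\simeq{\rm const}\cdot m^a$ at small mass, partial integration and dominated convergence in (\ref{sigma}) and in its derivative show that this exponent is the $a$ of (\ref{alim}). Note that the limit $\tau\to0$ refers to the quasiparticle pressure (\ref{sigma}) continued to low temperature. It is not the QCD pressure in the hadronic phase.

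\section{The sliding slope at finite $p_T$}

We begin with a single cell and an arbitrary kernel. For every $E>M$,
\be
 \frac1{\Ts(E)}\le\frac{1}{T+(q-1)E/n}.
\ee{slopebound}
Wherever the spectrum falls, its sliding slope therefore lies on or above the coalescence line.

For the proof write $E_i=E(x_i+w\eta_i)$ with $w=P/E$, and regard $F$ as a function of $E$ and $w$ separately. Since $\ln f$ is convex, the integrand of (\ref{F}) is convex in $w$. A rotation reverses all $\eta_i$, so the integral is even in $w$. Hence $\partial F/\partial w\ge0$ for $w\ge0$. On the mass shell $w$ increases with $E$, and so
\be
 \frac{E}{\Ts}\le-E\,\frac{\partial\ln F}{\partial E}\bigg|_w=\left\langle\sum_i\frac{cE_i}{\Lambda+E_i}\right\rangle\le\frac{cE}{\Lambda+E/n}.
\ee{jensen}
The last step is Jensen's inequality with $\sum E_i=E$. This proves (\ref{slopebound}). Equality at even one energy requires $E_i=E/n$ almost everywhere. By the reflection symmetry this means $x_i=1/n$ and $\eta_i=0$, in which case equality holds at all energies. The same proof covers any quark spectrum whose sliding slope $T_Q$ is positive and non-decreasing with $E/T_Q(E)$ concave. It then gives $1/\Ts(E)\le1/T_Q(E/n)$.

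For additive masses we can bound the steepness as well, and we can include flow. Take a hadron at zero rapidity with $p_T$ along the 1-axis. Let the break-up surface be spacelike with a normal that has no transverse component, as for constant longitudinal proper time. The Cooper--Frye formula \cite{CF} becomes
\be
 S=\frac1{m_T}\frac{\dd N}{\dd y\,\dd^2p_T}=\int\dd\Sigma_0\,F(u\cdot K),\qquad\dd\Sigma_0\ge0 .
\ee{S}
We assume that $S$ is finite. The flow field is arbitrary, and $T$ and the $\rho_i$ may vary from cell to cell, while $q$ is common to all cells. Choose $v<1$ with $v\ge u^1/u^0$ in every cell, for instance the largest transverse flow velocity. As in \cite{BUB} we use the flow corrected energy $E=\gamma(m_T-vp_T)$ with $\gamma=(1-v^2)^{-1/2}$, and we now calculate $\Ts$ from $S(E)$. Then
\be
 \frac{\dd\Ts}{\dd E}\ge\frac{q-1}{n}\qquad\mbox{for all }p_T>\gamma vM .
\ee{steep}

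In this range $P=\gamma(p_T-vm_T)=\sqrt{E^2-M^2}$, and
\be
 u\cdot K=UE+VP,\quad U=\gamma(u^0-vu^1)\ge1,\quad V=\gamma(vu^0-u^1)\ge0 .
\ee{UV}
Because $P$ is concave in $E$, each $D_i=\Lambda+x_i(UE+VP)$ is increasing and concave. Put $b_i=D_i'/D_i$, $\bar b=\sum b_i/n$ and $N=nc$. The bounds $b_i\le E/P^2$ and $|D_i''/D_i|\le M^2/P^4$ allow us to differentiate under the integral. The energy dependent part of the integrand is $\rme^\ell$ with $\ell=-c\sum\ln D_i$. Averaging over cells and masses together, we have
\be
 \frac1{\Ts}=-\langle\ell'\rangle=N\langle\bar b\rangle,\qquad\frac1{\Ts^2}\frac{\dd\Ts}{\dd E}=\langle\ell''\rangle+{\rm Var}\,\ell' .
\ee{cum}
Inserting $\ell''=c\sum(b_i-\bar b)^2+N\bar b^2-c\sum D_i''/D_i$ gives the exact relation
\be
\fl \frac1{\Ts^2}\left(\frac{\dd\Ts}{\dd E}-\frac1N\right)=c\Big\langle\sum_i(b_i-\bar b)^2\Big\rangle+N(N+1)\,{\rm Var}\,\bar b-c\Big\langle\sum_i\frac{D_i''}{D_i}\Big\rangle .
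\ee{exact}
All three contributions are non-negative, which proves (\ref{steep}). They vanish together only if $V=0$, all $x_i=1/n$, and $T/U$ is the same in all cells. Unequal masses, temperature fluctuations and a spread of flow velocities thus cannot compensate each other. Within this model the smallest measured steepness of $S$, multiplied by $n$, is an upper bound on the quark $q-1$.

The restriction to additive masses in (\ref{steep}) cannot simply be dropped. For a meson made of two equal masses with rest frame momentum $\kappa M$, eq.~(\ref{F}) gives $F^{-1/N}\propto D-\kappa^2P^2/(6D)+O(\kappa^4)$ with $D=\Lambda+E/2$. Consequently
\be
 \frac{\dd\Ts}{\dd E}-\frac1N=\kappa^2\,\frac{4\Lambda^2-M^2}{3ND^2}+O(\kappa^4),
\ee{counter}
which is negative for $M>2\Lambda$ and small $\kappa$.

With a mass gap $m_0$ we can state how high $p_T$ has to be. For additive masses in a single cell, $b_i=1/(E+\Lambda/x_i)$ lies between $b_-=1/(E+\Lambda M/m_0)$ and $b_+=1/(E+\Lambda)$. The sum $\langle\sum(b_i-\bar b)^2/n\rangle+{\rm Var}\,\bar b$ is the variance of a quantity confined to this interval, so it is at most $(b_+-b_-)^2/4$. Equations (\ref{slopebound}), (\ref{cum}) and (\ref{exact}) then yield
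\begin{eqnarray}
 T\le\Ts-\frac{q-1}{n}E\le T\,\frac{M}{nm_0},\label{gap1}\\
 0\le N\frac{\dd\Ts}{\dd E}-1\le\frac{N+1}{4}\left(\frac M{m_0}-1\right)^2\frac{\Lambda^2}{(E+\Lambda)^2}.\label{gap2}
\end{eqnarray}

Even then the asymptote does not pass through the quark temperature. In a single cell $N-\nu=c\langle\sum\Lambda/(\Lambda+x_iE)\rangle$ and $\Ts-E/N=E(N-\nu)/(N\nu)$. Monotone convergence therefore gives the intercept
\be
 T_H=\lim_{E\to\infty}\left(\Ts-\frac EN\right)=\frac T{n^2}\,\frac{\int\dd\mu\,\prod x_i^{-c}\,\sum x_i^{-1}}{\int\dd\mu\,\prod x_i^{-c}}\ge T,
\ee{TH}
whenever the integrals converge. For mesons with $\rho\propto\exp(-m/m_0-m_0/m)$, as in \cite{BUB}, substitute $Y=1/(4x_1x_2)$ and $\zeta=4m_0/M$. The result is
\be
 \frac{T_H}{T}=\frac{\int_1^\infty\dd Y\,Y^{c-1/2}(Y-1)^{-1/2}\rme^{-\zeta Y}}{\int_1^\infty\dd Y\,Y^{c-3/2}(Y-1)^{-1/2}\rme^{-\zeta Y}}.
\ee{THpiK}
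This mean value of $Y$ decreases with $\zeta$, so it increases with the meson mass. For $c=11/2$ the integrals reduce to finite sums. With $m_0\approx0.25$ GeV for both flavours, the ratio is $1.13$ for the pion ($\zeta=7$) and $2.11$ for the kaon ($\zeta=2$).

\section{Meson and baryon powers at high $p_T$}

At high energy only the light-cone fractions $z_i=x_i+\eta_i$ matter. They are non-negative and sum to one. We have $E_i=z_iE-\eta_i(E-P)$, $\sum|\eta_i|\le1$ and $|\dd\ln f/\dd E|\le1/T$. For every kernel, therefore,
\be
 \left|\ln\frac{F}{F_0}\right|\le\frac{E-P}{T}\to0,\qquad F_0(E)=\int\dd\mu\,\prod_if(z_iE).
\ee{F0}
By (\ref{smooth}) the local power of $F$ is, with the average taken in $F_0$,
\be
 \nu=nc-c\left\langle\sum_i\frac{\Lambda}{\Lambda+z_iE}\right\rangle+o(1).
\ee{soft}
The bracket counts the quarks that remain slow. The coalescence rule holds exactly when this number tends to zero, and all limit points of $\nu$ lie in $[c,nc]$. Since (\ref{exact}) applies to $F_0$ with $D_i''=0$, we also have $\liminf\dd\Ts/\dd E\ge(q-1)/n$ for every kernel. Finally, $z_i(x_i-\eta_i)\ge m_i^2/M^2$ and $x_i-\eta_i\le1$ imply $z_i\ge m_i^2/M^2$. A mass gap thus guarantees the rule for any recombination probability.

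We now determine the power without assuming a gap, first for additive masses. Let each $\rho_i$ be continuous for $m>0$ and positive on $[M/n,M]$. Nothing is assumed about $m\to0$. We show that, with constants $0<C_j<\infty$,
\be
 F(E)=\big(1+o(1)\big)\,f(E)\sum_{j=1}^nC_j\prod_{i\ne j}g_i(\theta).
\ee{fact}

Let $F_j$ be the part of $F$ in which quark $j$ is the heaviest, and eliminate $m_j=M-\sum_{i\ne j}m_i$. In terms of the probability measures $\dd\pi_i=\rho_i(m)(1+m/\theta)^{-c}\dd m/g_i(\theta)$ we have
\be
\fl \frac{F_j}{f(E)\prod_{i\ne j}g_i}=\int\prod_{i\ne j}\dd\pi_i(m_i)\;\rho_j(m_j)\left(\frac{\theta+M}{\theta+m_j}\right)^{c}\prod_{i\ne j}\Theta(m_j-m_i).
\ee{Fj}
The step functions confine $m_j$ to $[M/n,M]$. As $\theta\to0$ the integrand therefore converges uniformly to a bounded function, which is continuous except on the hyperplanes $m_j=m_i$.

The measures converge as well. The density of $\pi_i$ is proportional to $\rho_i(m)(\theta+m)^{-c}$. If $\int\rho_im^{-c}\dd m$ is finite, $\pi_i$ tends to the normalized density $\rho_im^{-c}$. Otherwise the normalization diverges while the weight above any fixed positive mass stays bounded, and $\pi_i$ tends weakly to the point mass at $m=0$.

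The hyperplanes have zero weight in the limit. If one limit measure has a density, this is because each hyperplane equation involves every variable. If none has, the limit is the single point $m_i=0$, $m_j=M$. Hence (\ref{Fj}) converges to a finite $C_j$. It is positive because the region where all $m_i<M/n$, $i\ne j$, has positive limiting weight. This proves (\ref{fact}).

For a common mass distribution, (\ref{fact}) and (\ref{smooth}) give
\be
 \nu=c+(n-1)\,\alpha(\theta)+o(1).
\ee{nualpha}
{\em The coalescence rule therefore holds at high $p_T$ if and only if $\rho$ satisfies (\ref{crit}).} Whenever the eos limit $a$ in (\ref{alim}) exists, we obtain the counting rule
\be
 \frac1{q_H-1}=\frac1{q-1}+(n-1)\,d,\qquad d=\min\left(\frac1{q-1},\,a\right).
\ee{count}
One quark contributes its full power, and each further quark contributes $d$. Eliminating $d$, we find
\be
 \frac1{q_B-1}+\frac1{q-1}=\frac2{q_M-1},\qquad1\le\frac{q_M-1}{q_B-1}=1+\frac{d}{c+d}\le\frac32 .
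\ee{harm}
The meson $q_M-1$ is the harmonic mean of the quark and baryon values, whatever the mass distribution. A meson and a baryon tail together thus fix both $q$ and $d$. Even when the individual limits do not exist, (\ref{nualpha}) gives $\nu_B-2\nu_M+c\to0$ for a meson and a baryon of equal velocity, since these have the same $\theta$.

A solvable case provides a check. For $\rho\propto m^{a-1}\rme^{-m/m_0}$ the variable $4x_1x_2$ is Beta distributed with parameters $a$ and $1/2$. Euler's integral then gives the meson spectrum at all energies,
\be
 F(E)\propto f(E)\;{}_2F_1\!\left(c,a;a+\frac12;-\frac{E^2}{4\Lambda(\Lambda+E)}\right).
\ee{hyper}
Its tail has the power $c+\min(a,c)$, in agreement with (\ref{count}).

For flavour dependent distributions put $d_i=\min(a_i,c)$. The most slowly falling term of (\ref{fact}) dominates, so
\be
 N_H=c+\sum_id_i-\max_id_i .
\ee{flavour}
With light ($l$) and strange ($s$) quarks this reads $N_\pi=c+d_l$, $N_K=c+\min(d_l,d_s)$, $N_\phi=c+d_s$ and $N_p=c+2d_l$. If strange quarks are at least as strongly suppressed at small mass as light ones, then pions and kaons have the same asymptotic steepness.

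The relation (\ref{harm}) is not tied to additive masses. Consider the phase space kernel (\ref{ps}), with $W$ continuous for $m>0$ and $W(m)\simeq{\rm const}\cdot m^a$ at small mass. We allow $a=0$, that is, a finite fraction of massless quarks. In light-cone variables put $\vec k_{i\perp}=\sqrt{z_i}\,\vec l_i$. The kernel becomes proportional to
\be
\fl \prod_i\dd W(m_i)\,\dd z_i\,\dd^2l_i\;\delta\Big(1-\sum z_i\Big)\,\delta^2\Big(\sum\sqrt{z_i}\,\vec l_i\Big)\,\delta\Big(M^2-\sum\frac{m_i^2}{z_i}-\sum\vec l_i^{\;2}\Big).
\ee{lc}
The $\sqrt{z_i}$ form a unit vector, so the $\vec l_i$ integral is over a sphere in $2(n-1)$ dimensions. The fractions $z_i$ have the density
\be
 \varphi(z)\propto\int\prod_i\dd W(m_i)\,\Big(1-\sum_i\frac{m_i^2}{M^2z_i}\Big)_+^{n-2},
\ee{phi}
where the zeroth power means the step function.

By symmetry let $z_1$ be the largest fraction. Only $m_i\le M\sqrt{z_i}$ contribute, so $\varphi/\prod_{i\ge2}z_i^{a/2}$ is bounded. Substituting $m_i=M\sqrt{z_i}\,t_i$ for $i\ge2$ shows that, as $z_2,\dots,z_n\to0$, this ratio tends to a multiple of
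\be
 \int\dd W(m_1)\prod_{i\ge2}\dd(t_i^a)\,\Big(1-\frac{m_1^2}{M^2}-\sum_{i\ge2}t_i^2\Big)_+^{n-2}>0 .
\ee{corner}
For $a=0$ the measure $\dd(t^a)$ is the point mass at zero.

If $1+a/2>c$, then $\int\varphi\prod z_i^{-c}$ is finite and $N_H=nc$. Otherwise the normalized measures $z^{a/2}f(zE)\,\dd z$ on $(0,1)$ concentrate at $z=0$. The argument used for (\ref{Fj}) then gives $F_0\simeq{\rm const}\cdot f(E)\,[\int_0^1z^{a/2}f(zE)\,\dd z]^{n-1}$. The last integral is (\ref{g}) for $W\propto m^{1+a/2}$, so (\ref{alim}) applies to it. In both cases (\ref{count}) and (\ref{harm}) hold with
\be
 d=\min\left(\frac1{q-1},\,1+\frac a2\right).
\ee{dps}

For massless quarks and $c\ge1$ this gives $N_H=c+n-1$, so the meson to baryon ratio equals $q_M$. With $q=1.2$ the meson and baryon powers are $6$ and $7$, in place of the $10$ and $15$ required by (\ref{rule}). For the meson this does not depend on the matrix element, because two-body kinematics and isotropy fix the kernel.

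Flow does not change any of these limits. Let $T$ and the kernel be common to all cells in (\ref{S}). The local power of $S$ is an average of $\nu(u\cdot K)\,\dd\ln(u\cdot K)/\dd\ln E$. By (\ref{UV}) we have $u\cdot K\ge E$, and the second factor lies between $1$ and $E^2/P^2$. The average therefore tends to $N_H$. The higher derivatives of $\ln(u\cdot K)$ with respect to $\ln E$ are uniformly bounded too, so (\ref{smooth}) applies to $\ln S$ and the steepness tends to $1/N_H$.

To summarize, the coalescence rule describes the extreme case of recombination, that of equal sharing. High $p_T$ restores its steepness for the mass distributions of \cite{BUB}, although with a raised intercept. It fails to do so when light quasiparticles are abundant. For both kernels studied here the relation that survives is the harmonic mean (\ref{harm}), so a ratio below $3/2$ is not by itself evidence against recombination. We have made no fit to data and no new pQCD calculation. The gapless results are limits without an estimate of the rate of approach, and fragmentation and resonance decays must be separated before they are compared with fits over a finite range. The bounds (\ref{slopebound}) and (\ref{steep}) apply to the recombination component at finite $p_T$ as they stand.

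\end{document}
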